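\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{thm-restate}
\usepackage[ruled,algo2e,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\dd}{\textup{d}}
\newcommand{\vhi}{\varphi}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
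\newcommand{\Par}[1]{\left(#1\right)}
\newcommand{\Brack}[1]{\left[#1\right]}

\title{Functional Proximal Sampling via an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional stochastic localization of Gu, Shi, and Tian induces a non-Euclidean proximal sampler. Their main theorem is that this sampler converges geometrically in $\chi^2$ divergence under a functional Poincar\'e inequality. We give a short, self-contained proof, with the same constant and without the convexity hypothesis. Expanding one square shows that a full iteration of the sampler obeys the energy inequality of a proximal point step. The rate then follows in one line.
\end{abstract}

\section{Introduction}\label{sec:intro}

The proximal sampler \cite{LST21} draws from a density $\pi$ by repeatedly adding Gaussian noise to a point and resampling the point from its posterior. It is the Markov chain associated with Eldan's stochastic localization \cite{Eld13,CE22}, and its convergence rates closely parallel those of the proximal point method in optimization \cite{CCSW22}.

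\paragraph{Non-Euclidean proximal sampling.}
Replacing the Gaussian noise by an exponential family adapts the sampler to the geometry of the family's log-Laplace transform (LLT) $\psi$. This was proposed in \cite{GLL25}. Gu, Shi, and Tian \cite{GST26} extended the construction to every integer multiple $\tau\psi$. They proved that each iteration divides the $\chi^2$ divergence by at least $(1+\alpha/\tau)^2$, where $\alpha$ is the Poincar\'e constant of $\pi$ in the metric $\nabla^2\psi$.

Their proof bounds one half of an iteration, as an operator between two $L^2$ spaces, and transfers the bound to the other half by duality. For the proximal point method, the same factor comes from a one-line argument about a whole step. Can that argument be applied to the sampler itself?

\subsection{Our approach}\label{ssec:approach}

We show that it can. The sampler is recalled as Algorithm~\ref{alg:prox}, with notation from Section~\ref{sec:prelim}.

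\begin{algorithm2e}[ht]
\caption{LLT proximal sampler (Algorithm 2, \cite{GST26})}\label{alg:prox}
\DontPrintSemicolon
\textbf{Input:} $\tau\in\N$, $\vx_0\sim\mu_0$\;
\For{$k=0,1,2,\dots$}{
Draw $\vy_k$ from the density $\propto\exp(\inprod{\vx_k}{\cdot}-\vhi^{*\tau})$\;
Draw $\vx_{k+1}$ from the density $\propto\exp(\inprod{\vy_k}{\cdot}-\tau\psi)\pi$\;
}
\end{algorithm2e}

\begin{restatable}{theorem}{restatemain}\label{thm:main}
Let $\vhi:\R^d\to\R\cup\{\infty\}$ be measurable, with $\psi:=\vhi^\sharp$ finite on an open set $\calX\subseteq\R^d$. Let $\pi$ be a density on $\calX$ satisfying an $\alpha$-$\psi$-Poincar\'e inequality (Definition~\ref{def:pi}). For all $\tau\in\N$, $\mu_0\ll\pi$, and $k\ge0$, the law $\mu_k$ of $\vx_k$ in Algorithm~\ref{alg:prox} obeys
\[
\chi^2(\mu_k\|\pi)\le\frac{1}{(1+\alpha/\tau)^{2k}}\,\chi^2(\mu_0\|\pi).
\]
\end{restatable}

Theorem 1, \cite{GST26} is the case where $\vhi$ is finite and convex and $\calX=\R^d$.

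\paragraph{An energy inequality.}
Let $\calE$ be the Dirichlet energy in the Poincar\'e inequality. A proximal point step for $\calE$ in $L^2(\pi)$ sends $h$ to the minimizer $g$ of $\calE(\cdot)+\tau\norm{\cdot-h}_\pi^2$. Comparing $g$ with its scalar multiples shows that
\begin{equation}\label{eq:energy}
\norm{g}_\pi^2+\frac1\tau\calE(g)\le\inprod{g}{h}_\pi,
\end{equation}
in fact with equality. The classical contraction argument \cite{Roc76} needs only the inequality. For mean-zero functions, the left side is at least $(1+\frac\alpha\tau)\norm{g}_\pi^2$, and the right side is at most $\norm{g}_\pi\norm{h}_\pi$.

Our observation is that \eqref{eq:energy} also holds when $1+h$ and $1+g$ are the densities, relative to $\pi$, of two consecutive iterates of Algorithm~\ref{alg:prox}. The difference between the two sides is the expectation of an explicit square (Lemma~\ref{lem:energy}).

\paragraph{Comparison with the original proof.}
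The proof in \cite{GST26} is the only earlier one we know for general $\psi$. It combines a Cram\'er--Rao bound, the Poincar\'e inequality, and the law of total variance to contract one half step (their Lemma 9). It then restricts both half steps to mean-zero subspaces, shows that the restrictions are adjoint and so have equal norms, and composes the two bounds (their Lemmas 6--8 and 10).

We retain the Cram\'er--Rao bound, and the idea of using it here is theirs. Our square is the textbook least-squares proof of that bound \cite{Rao45,Cra46}. The simplification is that the average of this square already compares two consecutive iterates. We therefore need no contraction estimate for either half step, no variance decomposition, and no adjoints or operator norms. One application of Cauchy--Schwarz gives the full factor. Since \eqref{eq:energy} assumes nothing about the isoperimetry of $\pi$, it can also be paired with other functional inequalities, as we illustrate in Section~\ref{sec:warm}.

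\subsection{Prior work}

\paragraph{Proximal sampling.}
For quadratic $\psi$, Theorem~\ref{thm:main} is due to \cite{CCSW22}, whose proof differentiates the divergence along the heat flow and its time reversal. Related bounds for the Gaussian channel appear in \cite{KO24}. For general LLTs, the conductance arguments of \cite{GLL25} and Appendix C, \cite{GST26} assume relative strong convexity and give weaker rates. More recently, \cite{GSTY26} applied the theorem of \cite{GST26} to polytope sampling, and \cite{CKP26} analyzed a different Gibbs sampler for Hessian geometries using \cite{KO24} and a comparison of Dirichlet forms.

\paragraph{Gibbs sampling and mixtures.}
Besides the square, Lemma~\ref{lem:energy} uses the identity \eqref{eq:tower}, which writes the one-step autocorrelation of a two-block Gibbs sampler as a second moment. This identity is standard; see \cite{LWK94}. Bounding the gradient of a conditional mean through the score is also how \cite{Sri25} proves Poincar\'e inequalities for mixtures.

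\section{Preliminaries}\label{sec:prelim}

We write $\inprod{\cdot}{\cdot}_\pi$ and $\norm{\cdot}_\pi$ for the inner product and norm of $L^2(\pi)$, so that $\chi^2(\mu\|\pi)=\lVert\frac{\dd\mu}{\dd\pi}-1\rVert_\pi^2$. The two facts in this section are routine, and we prove them for completeness.

\paragraph{Log-Laplace transforms.}
The LLT of $\vhi$ is
\[
\psi(\vx)=\vhi^\sharp(\vx):=\log\int\exp\Par{\inprod{\vx}{\vy}-\vhi(\vy)}\dd\vy.
\]
Let $\exp(-\vhi^{*\tau})$ be the $\tau$-fold convolution of $\exp(-\vhi)$. By Tonelli's theorem its Laplace transform is $\exp(\tau\psi)$, so for each $\vx\in\calX$,
\[
q_\vx(\vy):=\exp\Par{\inprod{\vx}{\vy}-\vhi^{*\tau}(\vy)-\tau\psi(\vx)}
\]
is a probability density. We write $\E_\vx$ for expectation over $Y\sim q_\vx$.

\begin{fact}\label{fact:score}
For measurable $f$ of at most polynomial growth, $\vx\mapsto\E_\vx[f(Y)]$ is smooth on $\calX$. Moreover, the score $S_\vx:=Y-\tau\nabla\psi(\vx)$ satisfies
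\[
\nabla\E_\vx[f(Y)]=\E_\vx[f(Y)S_\vx],\qquad
\E_\vx[S_\vx]=\mathbf{0},\qquad
\E_\vx[S_\vx S_\vx^\top]=\tau\nabla^2\psi(\vx)\succ\mathbf{0}.
\]
\end{fact}
\begin{proof}
Near any point of $\calX$, each $\vx$-derivative of $f(\vy)e^{\inprod{\vx}{\vy}}$ is dominated by a multiple of $\sum_\vz e^{\inprod{\vz}{\vy}}$, where $\vz$ runs over the vertices of a small cube in $\calX$ centered at that point. Hence $\psi$ and $\E_\vx[f(Y)]$ are smooth, and differentiating under the integral gives the first identity. The other two are its cases $f=1$ and $f(\vy)=\vy_i$. The covariance is nonsingular because $Y$ has a density.
\end{proof}

\begin{definition}\label{def:pi}
For smooth $g:\calX\to\R$, let $\calE(g):=\E_\pi[\nabla g^\top(\nabla^2\psi)^{-1}\nabla g]$. For $\alpha>0$, an \emph{$\alpha$-$\psi$-Poincar\'e inequality} for $\pi$ is the statement that $\alpha\Var_\pi[g]\le\calE(g)$ for every smooth $g\in L^2(\pi)$.
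\end{definition}

\paragraph{Evolution of densities.}
Let $(X,Y)$ have joint density $\tpi(\vx,\vy):=\pi(\vx)q_\vx(\vy)$. Algorithm~\ref{alg:prox} draws alternately from the two conditionals of $\tpi$. For $h\in L^2(\pi)$, define
\begin{equation}\label{eq:P}
f(\vy):=\E[h(X)\mid Y=\vy],\qquad \sfP h(\vx):=\E_\vx[f(Y)].
\end{equation}
As a composition of conditional expectations, $\sfP$ is linear, preserves means, and is continuous on $L^2(\pi)$.

\begin{fact}\label{fact:bayes}
If $\mu_k=(1+h)\pi$ with $h\in L^2(\pi)$, then $\mu_{k+1}=(1+\sfP h)\pi$.
\end{fact}
\begin{proof}
The pair $(\vx_k,\vy_k)$ has law $(1+h(\vx))\tpi$, so $\vy_k$ has density $1+f$ relative to the law of $Y$. Thus $(\vx_{k+1},\vy_k)$ has law $(1+f(\vy))\tpi$, whose first marginal is $(1+\sfP h)\pi$.
\end{proof}

\section{LLT Proximal Sampling}\label{sec:proof}

In this section, we establish the energy inequality and deduce Theorem~\ref{thm:main}.

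\begin{lemma}[Energy inequality]\label{lem:energy}
If $h$ is bounded, then $g:=\sfP h$ is bounded and smooth, and
\[
\norm{g}_\pi^2+\frac1\tau\calE(g)\le\inprod{g}{h}_\pi.
\]
\end{lemma}
\begin{proof}
Take a bounded version of $f$ in \eqref{eq:P}, so that Fact~\ref{fact:score} applies to $g(\vx)=\E_\vx[f(Y)]$. Fix $\vx\in\calX$ and let $\vv:=(\tau\nabla^2\psi(\vx))^{-1}\nabla g(\vx)$. Expanding with the three identities of Fact~\ref{fact:score},
\begin{equation}\label{eq:square}
0\le\E_\vx\Brack{\Par{f(Y)-g(\vx)-\inprod{\vv}{S_\vx}}^2}
=\E_\vx[f(Y)^2]-g(\vx)^2-\inprod{\vv}{\nabla g(\vx)}.
\end{equation}
Average over $\vx\sim\pi$. The two subtracted terms become $\norm{g}_\pi^2$ and $\frac1\tau\calE(g)$. The first term becomes
\begin{equation}\label{eq:tower}
\E[f(Y)^2]=\E[f(Y)h(X)]=\inprod{g}{h}_\pi,
\end{equation}
as we see by conditioning the middle expression on $Y$ and on $X$, respectively.
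\end{proof}

\restatemain*
\begin{proof}
Let $h$ be bounded with mean zero, so that $g:=\sfP h$ also has mean zero. By the Poincar\'e inequality, Lemma~\ref{lem:energy}, and Cauchy--Schwarz,
\[
\Par{1+\frac\alpha\tau}\norm{g}_\pi^2
\le\norm{g}_\pi^2+\frac1\tau\calE(g)
\le\inprod{g}{h}_\pi
\le\norm{g}_\pi\norm{h}_\pi.
\]
Thus $\norm{\sfP h}_\pi\le(1+\alpha/\tau)^{-1}\norm{h}_\pi$. By density and continuity, this holds for every mean-zero $h\in L^2(\pi)$. We may assume $\chi^2(\mu_0\|\pi)<\infty$. Then Fact~\ref{fact:bayes} gives $\frac{\dd\mu_k}{\dd\pi}-1=\sfP^k(\frac{\dd\mu_0}{\dd\pi}-1)$, and the theorem follows by applying the bound $k$ times and squaring.
\end{proof}

\section{Dependence on the Warm Start}\label{sec:warm}

We record a by-product of Lemma~\ref{lem:energy}, which plays no part in the proof above. Let $R_k:=\log(1+\chi^2(\mu_k\|\pi))$. For $\tau\ge\alpha$, the mixing time from Theorem~\ref{thm:main} contains the product $\frac\tau\alpha R_0$, and Section 7, \cite{GST26} asks when this dependence can be improved. Under a log-Sobolev inequality in the metric $\nabla^2\psi$, the product becomes a sum, up to a logarithm. We pass from entropy to $R_k$ as in \cite{VW19}.

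\begin{corollary}\label{cor:warm}
In the setting of Theorem~\ref{thm:main}, suppose that $\frac{\dd\mu_0}{\dd\pi}$ is bounded, and that
\[
\E_\pi\Brack{g^2\log\frac{g^2}{\norm{g}_\pi^2}}\le\frac2\alpha\calE(g)
\]
for all bounded smooth $g$ with $\norm{g}_\pi>0$. If $0<\varepsilon<R_0$ and $k\ge R_0+(1+\frac{2\tau}{\alpha})\log\frac{R_0}{\varepsilon}$, then $R_k\le\varepsilon$.
\end{corollary}
\begin{proof}
Let $h:=\frac{\dd\mu_j}{\dd\pi}$ and $g:=\sfP h=\frac{\dd\mu_{j+1}}{\dd\pi}$, which are bounded and have squared norms $e^{R_j}$ and $e^{R_{j+1}}$. Under the density $\nu\propto g^2\pi$, Jensen's inequality gives $\E_\nu[\log g]\ge-\log\E_\nu[1/g]=R_{j+1}$. The hypothesis therefore yields $\calE(g)\ge\frac\alpha2R_{j+1}\norm{g}_\pi^2$. By Lemma~\ref{lem:energy} and Cauchy--Schwarz,
\[
R_j-R_{j+1}\ge2\log\Par{1+\frac{\alpha}{2\tau}R_{j+1}}\ge\min\left\{1,\frac{\alpha}{2\tau}R_{j+1}\right\}.
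\]
So each iteration either lowers $R_j$ by at least $1$, which can happen at most $R_0$ times, or divides it by at least $1+\frac{\alpha}{2\tau}$. The claim follows from $\log(1+\frac{\alpha}{2\tau})\ge(1+\frac{2\tau}{\alpha})^{-1}$.
\end{proof}

\section{Conclusion}

The LLT proximal sampler and the proximal point method for $\calE$ satisfy the same energy inequality, and one line of argument gives the convergence rate of both.

\paragraph{Entropic contraction.}
The question in \cite{GST26} of contraction in KL divergence is not settled here. Corollary~\ref{cor:warm} keeps an additive term $R_0$, which is absent in the Gaussian case \cite{CCSW22}. It would be interesting to find entropic counterparts of \eqref{eq:square} and \eqref{eq:tower} that remove it.

\end{document}
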